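\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{\overline{co}}

\begin{document}
\title{Necessary and sufficient Lyapunov conditions for the stability of hybrid trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neighbouring trajectories of a hybrid system with state-triggered jumps rarely jump simultaneously, and their stability is therefore studied with a distance function that identifies states related by jumps. Biemond, Heemels, Sanfelice and van de Wouw gave sufficient Lyapunov conditions for asymptotic stability with respect to such a function. In this paper, conditions are obtained that are necessary and sufficient for uniform asymptotic stability, local or global, with a Lyapunov function that depends on the hybrid time of the reference. The equivalence is quantitative: each exponential estimate along trajectories is certified by a Lyapunov function, with an arbitrarily small loss in overshoot and rates. The dynamics may be set-valued, discontinuous in the state and merely measurable in time, and neither transversality nor robustness is assumed. For bounded references and single-valued jump maps, we also show that inter-jump time conditions are needed for the reference only. Finally, the equivalence is extended to incremental stability, and two examples show that the improvement is strict and that the properness hypotheses cannot be omitted.
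\end{abstract}

\section{Introduction}
Tracking, observation and synchronisation all require that the solutions of a system approach a given time-varying trajectory. For hybrid systems \cite{GST}, Lyapunov functions are the main tool to establish this property. One would like to know whether a suitable function always exists, and how much of the true transient performance it can certify.

\emph{Background:}
If two nearby solutions jump at slightly different times, their Euclidean distance is large between these times. This peaking is avoided by comparing states modulo the jump map \cite{BWHN,FTZ}. Biemond, Heemels, Sanfelice and van de Wouw \cite{BHSW} constructed a general distance function $d$ of this kind. Their main stability result, \cite[Theorem~2]{BHSW}, states that a reference trajectory is asymptotically stable with respect to $d$ if a function $V(x,y)$ of the reference state $x$ and the neighbouring state $y$ has suitable rates of change along flows and jumps. All solutions are assumed to exist for all continuous time. If $V$ may increase, all solutions must also obey an average inter-jump time condition.

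Subsequent work relates this notion to graphical stability \cite{BPHW20} and treats incremental stability \cite{LS,BPHW18}. For smooth data and transversal crossings of the jump set, further criteria follow from linearisation \cite{Rij}, gluing \cite{KSS} and contraction \cite{BLC}. The last paper also proves that its infinitesimal conditions are necessary for contraction in an intrinsic metric. To our knowledge, no converse of \cite[Theorem~2]{BHSW} is available.

The closest general results are those of Cai, Teel and Goebel. They show that a $\mathcal{KL}$-type estimate for a hybrid system has a smooth Lyapunov function if and only if the estimate is robust \cite{CTG1}, and that robustness is automatic for compact attractors \cite{CTG2}. For differential inclusions, the first of these results is due to Teel and Praly \cite{TP}. These theorems do not settle the present problem. When time is added to the state, the attractor is unbounded and robustness remains to be proved. Moreover, an input that is only measurable destroys the required semicontinuity. In the absence of jumps, measurable time dependence is treated in \cite{Ros}, and converse theorems that preserve rates are known for differential equations \cite{Gru,JP}.

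\emph{Contributions:}
As a first contribution, we prove that an estimate along trajectories, with prescribed comparison functions and with flow and jump rates of either sign, holds if and only if Lyapunov functions exist whose data are arbitrarily close to the prescribed ones (Theorem~\ref{thmmain}). This characterises uniform asymptotic and exponential stability (Theorem~\ref{thmuas}). The sufficiency part contains \cite[Theorem~2]{BHSW}, and it allows neighbouring solutions that are Zeno or incomplete. It is remarked in \cite{BHSW} that sufficiency extends to time-varying functions; the new part is necessity. As a second contribution, for bounded references and single-valued jump maps, we replace the inter-jump time hypothesis on all solutions by one on the reference (Theorem~\ref{thmdwell}). Thirdly, we obtain a converse theorem for incremental stability (Theorem~\ref{thminc}).

The proofs use several known devices. Regularisation by inflation and convolution is taken from \cite{CLS,TP}. Lyapunov functions are built from the cost of approximate trajectories in \cite{ST,FP}, and from countably many separating functions in Conley's theory, see \cite{BS}. Our smooth maximum is modelled on Kuiper's norm on $c_0$, see \cite{BF}, and the flattening at the zero set follows \cite{LSW}.

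\emph{Outline:}
Sections~\ref{secmodel} and~\ref{secstab} introduce the systems and the stability notions. The main results are stated in Section~\ref{seclyap}, and the Lyapunov function is constructed in Section~\ref{secdesign}. Section~\ref{secapp} deals with inter-jump times and incremental stability. Examples and conclusions follow in Sections~\ref{secex} and~\ref{secconcl}. Two lemmas are proved in Appendix~\ref{app}.

\emph{Notation:}
We write $\N=\{0,1,\ldots\}$, $\B$ for the closed unit ball and $\co$ for the closed convex hull, and we put $\dist(x,\emptyset)=\infty$. For a set-valued map $G$, the $k$-fold composition is $G^k$, and $G^{-1}(K)=\{x\mid G(x)\cap K\neq\emptyset\}$. The map is \emph{proper} if $G^{-1}(K)$ is bounded for bounded $K$. Hybrid time domains and the classes $\mathcal K_\infty$ and $\mathcal{KL}$ are as in \cite{GST}.

\section{Hybrid system model}\label{secmodel}
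We study, for $t\geq0$, the system
\begin{equation}\label{eqhs}
\dot x\in F(t,x),\quad x\in C;\qquad x^+\in G(x),\quad x\in D,
\end{equation}
in $\R^n$. The maps $F$ and $G$ are nonempty on $[0,\infty)\times C$ and $D$, respectively, and empty elsewhere.

\begin{ass}\label{assdata}
The following properties hold.
\begin{itemize}
\item The sets $C$ and $D$ are closed, and $G$ is locally bounded and has a closed graph.
\item For all open $O,O'\subset\R^n$, the set $\{t\mid F(t,O)\cap O'\neq\emptyset\}$ is Lebesgue measurable.
\item For each bounded $Q\subset\R^{1+n}$ there is an integrable function $m$ such that $\|f\|\leq m(t)$ for all $(t,x)\in Q$ and $f\in F(t,x)$.
\end{itemize}
\end{ass}
In \cite{BHSW}, $m$ is only required to be finite almost everywhere. We use the last two items only to prove necessity. As in that paper, flows are absolutely continuous solutions in $C$ of the Krasovskii inclusion
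\[
\dot x\in\bar F(t,x):=\bigcap_{\delta>0}\co F(t,x+\delta\B).
\]
We speak of the \emph{semicontinuous case} if $\bar F$, as a map of $(t,x)$, is locally bounded and has a closed graph. The condition
\begin{equation}\label{eqchain}
G^{\bar k}(D)\cap D=\emptyset\quad\text{for some }\bar k\geq1
\end{equation}
is a standing assumption in \cite{BHSW}. Here it is imposed only where stated.

\section{Stability of hybrid trajectories}\label{secstab}
The distance function of \cite{BHSW} is $d_\cA(x,y)=\dist((x,y),\cA)$, where
\[
\cA=\{(x,y)\in(C\cup D)^2\mid G^{k_1}(x)\cap G^{k_2}(y)\neq\emptyset\text{ for some }k_1,k_2\in\{0,\ldots,\bar k\}\}.
\]
We allow any function $d$ with the following properties.

\begin{ass}\label{assd}
The function $d:\R^{2n}\to\R_{\geq0}$ is continuous, and $\{y\mid d(x,y)\leq c\text{ for some }x\in Q\}$ is bounded for all bounded $Q\subset\R^n$ and all $c>0$.
\end{ass}
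This holds for $d_\cA$ if $G$ is proper, as is assumed in \cite{BHSW}. Indeed, each such $y$ lies within distance $c$ of one of the bounded sets $(G^{k_2})^{-1}(G^{k_1}(Q+c\B))$.

Fix a reference solution $\varphi$ of \eqref{eqhs} whose domain $E=\dom\varphi$ is unbounded in the $t$-direction. Then $E\cap\{t\leq\bar t\}$ is compact for each $\bar t$. Put
\[
X=E\times\R^n,\qquad \omega(z)=d(\varphi(t,j),y)\ \text{ for }z=(t,j,y)\in X,\qquad \cZ=\omega^{-1}(0).
\]
The function $\omega$ is continuous. By Assumption~\ref{assd}, the sets $\{z\in X\mid t\leq\bar t,\ \omega(z)\leq c\}$ are compact.

Two solutions are compared in \cite{BHSW} through the \emph{extended system} on $(C\cup D)^2$, in which both components flow together, while a component in $D$ may jump with the other one kept fixed. We prescribe the first component to be $\varphi$. For $r\in(0,\infty]$, let $\cC_r=\{z\in E\times C\mid\omega(z)\leq r\}$. For $z\in E\times(C\cup D)$ with $\omega(z)\leq r$, let
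\[
\cG_r(z)=\{(t,j,g)\mid g\in G(y)\}\cup\big(\{(t,j+1,y)\}\cap X\big),
\]
and let $\cG_r(z)=\emptyset$ for all other $z$. This map is locally bounded and has a closed graph.

An \emph{$r$-path} is a finite concatenation of jumps $z^+\in\cG_r(z)$ and of flows $\dot y\in\bar F(t,y)$ that keep $j$ constant and stay in $\cC_r$. A single point of $X$ is also an $r$-path, and a \emph{path} is an $\infty$-path. We denote the first and last points of a path by $z$ and $z'=(t',j',y')$, its duration by $T=t'-t$, and its total number of jumps by $J$.

\begin{dfn}\label{dfnuas}
The trajectory $\varphi$ is \emph{uniformly asymptotically stable (UAS)} with respect to $d$ if there are $\delta>0$ and $\beta\in\mathcal{KL}$ such that
\[
\omega(z')\leq\beta(\omega(z),T)\quad\text{for all paths with }\omega(z)\leq\delta.
\]
It is \emph{UAS in hybrid time} if $T$ can be replaced by $T+J$. Either property is \emph{global} if one can take $\delta=\infty$, and \emph{exponential} if one can take $\beta(s,\sigma)=Mse^{-\eta\sigma}$ with $M\geq1$ and $\eta>0$.
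\end{dfn}
Under the assumptions of \cite{BHSW}, UAS implies asymptotic stability in the sense of \cite[Definition~2]{BHSW}.

\section{Lyapunov conditions for stability with respect to $d$}\label{seclyap}
Since $F$ is only measurable in $t$, we first specify the regularity of Lyapunov functions. A continuous function $v$ on an open subset of $X$ (or of $\R^{1+n}$, with $j$ omitted) is \emph{absolutely continuous in $t$} if, locally,
\begin{equation}\label{eqac}
|v(t',j,y)-v(t,j,y)|\leq\int_t^{t'}k_v(s)\,ds,\qquad t\leq t',
\end{equation}
with $k_v$ integrable and independent of $y$. It is \emph{regular} if, in addition, its gradient $\nabla v$ in $y$ is continuous, and $\partial_tv(t,j,y)$ exists whenever $t$ is outside a fixed null set. For regular $v$ and absolutely continuous $y(\cdot)$, the function $v(t,j,y(t))$ is locally absolutely continuous. Its derivative is $\dot v(z;\dot y)$ almost everywhere, where
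\[
\dot v(z;f):=\partial_tv(z)+\langle\nabla v(z),f\rangle.
\]

We call $v$ \emph{smooth} if $v$ and its $y$-derivatives of all orders are absolutely continuous in $t$. A $C^\infty$ function of finitely many smooth functions is smooth. Smooth functions are regular, with $\partial_tv(t,j,\cdot)$ continuous. Indeed, for almost every $t$, the difference quotients in $t$ converge at all rational $y$, and they are locally equi-Lipschitz in $y$ by \eqref{eqac} applied to $\nabla v$. They therefore converge at all $y$ to a continuous limit.

\begin{dfn}\label{dfnV}
Let $r\in(0,\infty]$, $\lambda_c,\lambda_d\in\R$, and let $\alpha_1\leq\alpha_2$ be of class $\mathcal K_\infty$. A continuous function $V:X\to\R_{\geq0}$ is a \emph{Lyapunov function with radius $r$, bounds $(\alpha_1,\alpha_2)$ and rates $(\lambda_c,\lambda_d)$} if it is regular on an open set containing $\cC_r\setminus\cZ$ and
\begin{align}
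\alpha_1(\omega(z))\leq V(z)&\leq\alpha_2(\omega(z)),&&z\in E\times(C\cup D\cup G(D)),\label{eqbnd}\\
V(z^+)&\leq e^{\lambda_d}V(z),&&z^+\in\cG_r(z),\label{eqjump}\\
\dot V(z;f)&\leq\lambda_cV(z),&&z\in\cC_r\setminus\cZ,\ f\in\bar F(t,y).\label{eqflow}
\end{align}
Here and below, flow inequalities are required for $t$ outside a null set that does not depend on $y$ or $f$.
\end{dfn}

Our main result says that such functions recover every exponential estimate along paths.

\begin{thm}\label{thmmain}
Let Assumptions~\ref{assdata} and~\ref{assd} hold, and let $r,\lambda_c,\lambda_d,\alpha_1,\alpha_2$ be as in Definition~\ref{dfnV}. The following statements are equivalent.
\begin{itemize}
\item[1)] Every $r$-path satisfies
\begin{equation}\label{eqest}
\alpha_1(\omega(z'))\leq e^{\lambda_cT+\lambda_dJ}\alpha_2(\omega(z)).
\end{equation}
\item[2)] For every $\varepsilon>0$ there is a Lyapunov function with radius $r$, bounds $(\alpha_1,(1+\varepsilon)\alpha_2)$ and rates $(\lambda_c+\varepsilon,\lambda_d+\varepsilon)$.
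\end{itemize}
The function in 2) can be chosen to satisfy its bounds on all of $X$, to be smooth on $X\setminus\cZ$ and, in the semicontinuous case, to be $C^\infty$ in $(t,y)$ on $X\setminus\cZ$. If \eqref{eqchain} holds and $\lambda_d=0$, then its rates can be taken to be $(\lambda_c+\varepsilon,0)$.
\end{thm}
\begin{proof}
We first show that any function $V$ as in Definition~\ref{dfnV} yields \eqref{eqest}. Along a flow in $\cC_r$, the function $e^{-\lambda_ct}V$ is continuous and nonnegative. On each interval where it is positive, the flow avoids $\cZ$, so the function is nonincreasing there by \eqref{eqflow}. It is therefore nonincreasing along the whole flow. With \eqref{eqjump}, we get $V(z')\leq e^{\lambda_cT+\lambda_dJ}V(z)$, and \eqref{eqbnd} gives \eqref{eqest}. For one-point paths, \eqref{eqest} follows from $\alpha_1\leq\alpha_2$. Applying this to the functions in 2) and letting $\varepsilon\to0$ proves 1).

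The converse implication and the additional statements are proved in Section~\ref{secdesign}.
\end{proof}

One cannot take $\varepsilon=0$. For $\dot x=-x$ in $\R^2$, with $\varphi=0$, $d(x,y)=\|x-y\|_\infty$ and $\alpha_1(s)=\alpha_2(s)=s$, this would force $V=\|y\|_\infty$, which is not regular.

The next lemma passes from estimates along $r$-paths to stability.

\begin{lem}\label{lemsuff}
Let a Lyapunov function with radius $r$ and rates $(\lambda_c,\lambda_d)$ exist, and let $\sigma$ denote either $T$ or $T+J$. Suppose that, for some $N\geq0$ and $\eta>0$, all $r$-paths satisfy
\begin{equation}\label{eqrate}
\lambda_cT+\lambda_dJ\leq N-\eta\sigma.
\end{equation}
Then $\varphi$ is UAS or UAS in hybrid time, respectively, and globally so if $r=\infty$.
\end{lem}
\begin{proof}
Put $\beta(s,\sigma)=\alpha_1^{-1}(e^{N-\eta\sigma}\alpha_2(s))$. By \eqref{eqest}, all $r$-paths satisfy $\omega(z')\leq\beta(\omega(z),\sigma)$, which settles the case $r=\infty$. Otherwise, choose $\delta>0$ with $\beta(\delta,0)<r$. Suppose a path with $\omega(z)\leq\delta$ has a point where $\omega\geq r$. Its part up to the first such point is an $r$-path, and this part violates the estimate. Hence all paths with $\omega(z)\leq\delta$ are $r$-paths.
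\end{proof}

\begin{thm}\label{thmuas}
Let Assumptions~\ref{assdata} and~\ref{assd} hold.
\begin{itemize}
\item[1)] Suppose \eqref{eqchain} holds. Then $\varphi$ is UAS if and only if there is a Lyapunov function with $\lambda_c<0$ and $\lambda_d\leq0$.
\item[2)] The trajectory $\varphi$ is UAS in hybrid time if and only if there is a Lyapunov function with $\lambda_c<0$ and $\lambda_d<0$.
\end{itemize}
In both cases, the global property corresponds to $r=\infty$, and the exponential property to bounds of the form $\alpha_i(s)=c_is^2$. If quadratic bounds are not required, the rates can be taken to be $(-1,0)$ and $(-1,-1)$, respectively, with $V$ smooth on all of $X$ ($C^\infty$ in the semicontinuous case) and with \eqref{eqflow} valid on all of $\cC_r$.
\end{thm}
\begin{proof}
Sufficiency follows from Lemma~\ref{lemsuff}, whose function $\beta$ is exponential if the bounds are quadratic.

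For necessity, take $r=\delta$. Every $r$-path with more than one point starts with $\omega(z)\leq\delta$. In the exponential case, \eqref{eqest} therefore holds with $\alpha_1(s)=s^2$, $\alpha_2(s)=M^2s^2$ and rates $(-2\eta,0)$ or $(-2\eta,-2\eta)$, and Theorem~\ref{thmmain} applies.

In general, we use Sontag's lemma \cite[Proposition~7]{Son}: for each $\beta\in\mathcal{KL}$ there are $\alpha_1,\alpha_2\in\mathcal K_\infty$ with $\alpha_1(\beta(s,\sigma))\leq e^{-\sigma}\alpha_2(s)$ for all $s,\sigma\geq0$. After squaring both functions and enlarging $\alpha_2$, we obtain \eqref{eqest} with rates $(-2,0)$ or $(-2,-2)$. Theorem~\ref{thmmain} with $\varepsilon=1$ gives a function $V$ with the stated rates.

It remains to achieve smoothness on $\cZ$. For $k\geq1$, let $\psi_k\geq0$ be a convex $C^\infty$ function that vanishes exactly on $(-\infty,1/k]$. Then $\psi_k(V)$ vanishes near $\cZ$ and is smooth on $X$. Choose $c_k>0$ so small that the following quantities are at most $2^{-k}$: the derivatives of $c_k\psi_k$ of orders $0,\ldots,k$ on $[0,k]$; the $y$-derivatives of $c_k\psi_k(V)$ of these orders on $\{z\in X\mid t\leq k,\ \|y\|\leq k\}$; and the $L^1$-norms of the functions that bound the latter derivatives on this set as in \eqref{eqac}. In the semicontinuous case, we include the derivatives in $t$.

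Then $\psi=\sum_kc_k\psi_k$ is a convex $C^\infty$ function of class $\mathcal K_\infty$, and $\psi(V)$ has the required smoothness. Convexity gives $s\psi'(s)\geq\psi(s)$ and $\psi(s/e)\leq\psi(s)/e$, so $\psi(V)$ is a Lyapunov function with the same rates. On $\cZ$ it attains its minimum $0$, so \eqref{eqflow} holds there as well.
\end{proof}

\begin{rmk}
Let $\tilde V(x,y)$ satisfy the inequalities of \cite[Theorem~2]{BHSW} on $\{\tilde V\leq v_L\}$, with the flow inequality read for $\bar F$, as the solution concept requires. Then $V(t,j,y)=\tilde V(\varphi(t,j),y)$ is a Lyapunov function with radius $\alpha_2^{-1}(v_L)$, and \eqref{eqest} is the estimate from which the three cases of that theorem are deduced. If its inter-jump time bounds hold with a common constant for all solutions and initial times, then each case gives \eqref{eqrate} with $\sigma=T$.\footnote{In case 2) of that theorem one has to read $\lambda_c<0$. For $\lambda_c=0$ and $\lambda_d<0$, its hypotheses are met by $\dot x=0$ with $D=\emptyset$.} These conditions thus prove UAS, and Theorem~\ref{thmuas} shows that the first case alone, with a time-dependent function, covers every UAS trajectory.
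\end{rmk}

\section{Lyapunov function design}\label{secdesign}
We now prove that 1) implies 2) in Theorem~\ref{thmmain}. The Lyapunov function will be a smooth maximum of countably many functions, each of which involves one level of $\omega$, a bounded time interval and a fixed number of jumps. Consequently, no perturbed system has to be analysed on an infinite horizon.

Two lemmas are needed. Given a horizon $\bar t$ and a set $B\subset X$, let $P_J(B)$ be the set of last points, with $t'\leq\bar t$, of the $r$-paths that start in $B$ and have exactly $J$ jumps.

\begin{lem}\label{lemreach}
Let Assumptions~\ref{assdata} and~\ref{assd} hold.
\begin{itemize}
\item[1)] If all $r$-paths satisfy \eqref{eqest} and $B$ is compact, then $P_J(B)$ is compact.
\item[2)] If \eqref{eqchain} holds and $Q\subset X$ is compact, then the paths contained in $Q$ have a uniformly bounded number of jumps.
\end{itemize}
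\end{lem}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

An \emph{arc in} $\Gamma\subset[0,\infty)\times C$ is a solution of $\dot y\in\bar F(t,y)$ on a compact interval whose graph lies in $\Gamma$.

\begin{lem}\label{lemsep}
Let Assumption~\ref{assdata} hold and let $\Gamma\subset[0,\infty)\times C$ be closed. Let $R\subset\R^{1+n}$ be a compact set such that every arc in $\Gamma$ that starts in $R$ ends in $R$, and let $K\subset\R^{1+n}\setminus R$ be closed. Then there is a smooth function $W:\R^{1+n}\to[0,1]$ that vanishes near $R$, equals $1$ on $K$, and satisfies
\[
\dot W((t,y);f)\leq0,\qquad(t,y)\in\Gamma,\ f\in\bar F(t,y).
\]
In the semicontinuous case, $W$ can be chosen to be $C^\infty$.
\end{lem}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}, continued]
Assume 1), fix $\varepsilon>0$, and put
\[
\theta=(1+\varepsilon)^{1/5},\qquad t_b=\frac{b\log\theta}{\varepsilon},\qquad\nu=\lambda_d+\frac\varepsilon2,\qquad\mu=\lambda_d+\varepsilon.
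\]
With $\omega_i(z)=e^{-\lambda_ct}\alpha_i(\omega(z))$, the estimate \eqref{eqest} reads $\omega_1(z')\leq e^{\lambda_dJ}\omega_2(z)$.

\emph{Step 1: invariant sets.}
Fix integers $a\in\mathbb Z$ and $b\geq1$. Let $X^b=\{z\in X\mid t\leq t_{b+1}\}$, and use the horizon $\bar t=t_{b+1}$. For $\ell\in\N$, define
\[
B_\ell=\{z\in X^b\mid\omega_2(z)\leq\theta^{a-1}e^{-\nu\ell}\},\qquad R_\ell=\bigcup_{J\in\N}P_J(B_{\ell+J}).
\]
Each set in this union is compact by Lemma~\ref{lemreach}, and
\begin{equation}\label{eqslack}
\omega_1\leq\theta^{a-1}e^{-\nu\ell-\varepsilon J/2}\quad\text{on }P_J(B_{\ell+J}).
\end{equation}
Hence $R_\ell$ is bounded. By \eqref{eqslack}, a limit of points of the sets $P_J(B_{\ell+J})$ with $J\to\infty$ belongs to $\cZ\cap X^b\subset B_\ell$. So $R_\ell$ is compact. By construction, it is invariant under flows in $\cC_r\cap X^b$, and
\begin{equation}\label{eqR}
B_\ell\subset R_\ell,\qquad\cG_r(R_{\ell+1})\subset R_\ell,\qquad R_0\cap K_0=\emptyset,
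\end{equation}
where $K_0=\{z\in X^b\mid\omega_1(z)\geq\theta^a\}$.

\emph{Step 2: separating functions.}
Suppose that $K_\ell\subset X^b$ is closed and disjoint from $R_\ell$. Apply Lemma~\ref{lemsep}, for each $j$, to the corresponding slices of $\cC_r\cap X^b$, $R_\ell$ and $K_\ell$. This gives a function $W_\ell:X^b\to[0,1]$ that vanishes near $R_\ell$, equals $1$ on $K_\ell$ and satisfies $\dot W_\ell\leq0$ on $\cC_r\cap X^b$. The set $K_{\ell+1}:=\cG_r^{-1}(\supp W_\ell)$ is closed, since $\cG_r$ is locally bounded and has a closed graph. It is disjoint from $R_{\ell+1}$ by \eqref{eqR}. The construction thus continues for all $\ell$, and
\begin{equation}\label{eqshift}
W_\ell(z^+)\leq W_{\ell+1}(z),\qquad z\in X^b,\ z^+\in\cG_r(z).
\end{equation}

\emph{Step 3: weights.}
Let $\chi_b:\R\to[0,1]$ be a nonincreasing $C^\infty$ function that equals $1$ for $t\leq t_b$ and $0$ for $t\geq(t_b+t_{b+1})/2$. Showing the dependence on $a$ and $b$, we define
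\begin{equation}\label{eqv}
v_{a,b,\ell}(z)=\theta^{a+1}e^{-\mu\ell+\varepsilon(t-t_{b-1})}\chi_b(t)W_{a,b,\ell}(z)
\end{equation}
on $X^b$, and extend it by zero to $X$. These smooth functions have four properties.
\begin{itemize}
\item[a)] We have $\dot v_{a,b,\ell}\leq\varepsilon v_{a,b,\ell}$ on $\cC_r$. By \eqref{eqshift}, also $v_{a,b,\ell}(z^+)\leq e^\mu v_{a,b,\ell+1}(z)$ for $z^+\in\cG_r(z)$.
\item[b)] If $z\notin\cZ$, choose $a$ and $b$ with $\theta^a\leq\omega_1(z)<\theta^{a+1}$ and $t_{b-1}\leq t\leq t_b$. Then $v_{a,b,0}(z)\geq\omega_1(z)$.
\item[c)] If $v_{a,b,\ell}(z)>0$, then $t\leq t_{b+1}$ and $z\notin B_\ell$, that is, $\theta^{a-1}e^{-\nu\ell}<\omega_2(z)$. Therefore
\begin{equation}\label{equp}
v_{a,b,\ell}(z)\leq\theta^4\omega_2(z)e^{-(\mu-\nu)\ell-\varepsilon(t_{b+1}-t)}\leq\theta^4\omega_2(z).
\end{equation}
\item[d)] For compact $Q\subset X$ and $\eta>0$, only finitely many of the functions reach the value $\eta$ on $Q$. Indeed, for such a function, \eqref{equp} bounds $b$ and $\ell$. Then \eqref{eqv} bounds $a$ from below, and $\theta^{a-1}e^{-\nu\ell}<\max_Q\omega_2$ bounds it from above.
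\end{itemize}

\emph{Step 4: smooth maximum.}
Let $\Phi$ be a $C^\infty$ function with $\Phi=0$ on $(-\infty,1/\theta]$, $\Phi'>0$ on $(1/\theta,\infty)$ and $\Phi(1)=1$. Write $i=(a,b,\ell)$. For $z\notin\cZ$, consider the equation
\begin{equation}\label{eqU}
\sum_i\Phi\big(v_i(z)/u\big)=1,\qquad u>0.
\end{equation}
By b) and d), $v^*(z)=\max_iv_i(z)$ exists and is positive, and the sum is locally finite in $u$. The sum is continuous in $u$ and strictly decreasing where it is positive. It is at least $1$ at $u=v^*(z)$ and vanishes at $u=\theta v^*(z)$. So \eqref{eqU} has a unique solution $u=U(z)$, and b) and c) give
\begin{equation}\label{eqUb}
\omega_1\leq v^*\leq U\leq\theta v^*\leq(1+\varepsilon)\omega_2.
\end{equation}
Put $U=0$ on $\cZ$. By \eqref{eqUb}, $U$ is continuous at the points of $\cZ$.

Near a point outside $\cZ$, the function $U$ has a positive lower bound. By d), only a finite set $I$ of indices contributes to \eqref{eqU} there. Thus $U=\Psi((v_i)_{i\in I})$, where $\Psi$ is defined on $\{\xi\in\R^I\mid\max_i\xi_i>0\}$ by $\sum_{i\in I}\Phi(\xi_i/\Psi(\xi))=1$. By the implicit function theorem, $\Psi$ is $C^\infty$ with nonnegative partial derivatives. It is also positively homogeneous of degree one. Hence $U$ has the smoothness of the $v_i$ outside $\cZ$, and a) and Euler's identity give
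\[
\dot U=\sum_{i\in I}\partial_i\Psi\,\dot v_i\leq\varepsilon\sum_{i\in I}\partial_i\Psi\,v_i=\varepsilon U\quad\text{on }\cC_r\setminus\cZ.
\]
The exceptional times form a countable union of null sets.

Next, let $z^+\in\cG_r(z)$ with $z^+\notin\cZ$. Then $z\notin\cZ$ by \eqref{eqest}, and a) gives
\[
\sum_{a,b,\ell}\Phi\Big(\frac{v_{a,b,\ell}(z^+)}{e^\mu U(z)}\Big)\leq\sum_{a,b,\ell}\Phi\Big(\frac{v_{a,b,\ell+1}(z)}{U(z)}\Big)\leq1.
\]
Consequently $U(z^+)\leq e^\mu U(z)$, and this is trivially true if $z^+\in\cZ$. The function $V=e^{\lambda_ct}U$ therefore satisfies 2) and has the stated smoothness.

\emph{Step 5: the case $\lambda_d=0$ under \eqref{eqchain}.}
We now take $\mu=\nu=0$, so that $B_\ell=B_0$ for all $\ell$. The strict inequalities $\lambda_d<\nu<\mu$ were used only for the compactness of $R_\ell$ and for the bound on $\ell$ in d). We recover both facts by enlarging $R_\ell$.

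For $q\in\N$, let $Y_q=\{z\in X^b\mid\omega(z)\leq q\}$. By \eqref{eqest}, the $r$-paths in $X^b$ that start in $Y_q$ lie in one compact set. By Lemma~\ref{lemreach}, they have fewer than $n_q$ jumps, for some $n_q$ that depends on $b$ but not on $a$. Define
\[
R_\ell=\bigcup_{J\in\N}P_J(B_0)\ \cup\bigcup_{(q,J):\ \ell+J\geq n_q+q}P_J(Y_q).
\]
The first union has finitely many nonempty terms, because $B_0$ lies in some $Y_q$. A nonempty term of the second union has $J<n_q$, and hence $q<\ell$. There are finitely many such terms, and none for $\ell=0$. So $R_\ell$ is compact and flow-invariant, and \eqref{eqR} holds.

In d), the inequality \eqref{equp} still bounds $b$. For each such $b$, choose $q$ with $Q\cap X^b\subset Y_q$. If $\ell\geq n_q+q$, then $Y_q\subset R_\ell$, so $v_{a,b,\ell}$ vanishes on $Q$ for all $a$. Thus $\ell$ is bounded, and d) follows as before. Steps 2 to 4 now give the rates $(\lambda_c+\varepsilon,0)$.
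\end{proof}

\section{Inter-jump times and incremental stability}\label{secapp}
In applications, a simple function that increases along flows or at jumps may be easier to find than one that never increases. For such functions, \cite[Theorem~2]{BHSW} needs information on the jump times of all solutions. The next result uses only those of the reference. For $\bar k=1$, the decomposition of $\cA$ in its proof appears in \cite{BHSW,BPHW20}.

\begin{thm}\label{thmdwell}
Let Assumption~\ref{assdata} and \eqref{eqchain} hold, let $G$ be single-valued and proper, let $d=d_\cA$, and let $\varphi$ be bounded. Suppose there are a Lyapunov function with rates $(\lambda_c,\lambda_d)$ and constants $N,\eta>0$ such that
\begin{equation}\label{eqref}
\lambda_c(t'-t)+2\lambda_d(j'-j)\leq N-\eta(t'-t)
\end{equation}
for all $(t,j),(t',j')\in E$ with $t\leq t'$ and $j\leq j'$. Then $\varphi$ is UAS.
\end{thm}
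\begin{proof}
The map $G$ is continuous on $D$. Let $h(x)\in\{0,\ldots,\bar k\}$ be the largest $k$ for which $G^k(x)$ is nonempty. If $G^{k_1}(x)\cap G^{k_2}(y)\neq\emptyset$, then $k_1-k_2=h(x)-h(y)$. Grouping the pairs $(k_1,k_2)$ by their difference, we see that $\cA$ is the union of the disjoint closed sets
\[
\cA_i=\{(x,y)\in\cA\mid h(x)-h(y)=i\},\qquad|i|\leq\bar k.
\]
All pairs $(\varphi(t,j),y)$ with $d\leq1$ lie in one compact set $Q$. For sufficiently small $r\leq1$, the compact sets $Q_i=\{q\in Q\mid\dist(q,\cA_i)\leq r\}$ are disjoint. They cover $Q\cap\{d\leq r\}$, so the index $i$ is constant along flows in $\cC_r$.

After a further reduction of $r$, the inclusions $(x,y)\in Q_i$ and $(G(x),y)\in Q_{i'}$ with $x\in D$ imply $i'=i-1$. Otherwise, letting $r\to0$ and passing to a subsequence, we would find $x\in D$ and $y$ with $(x,y)\in\cA_i$, $(G(x),y)\in\cA_{i'}$ and $i'\neq i-1$. This contradicts $h(G(x))=h(x)-1$. In the same way, a jump of $y$ raises the index by one.

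Only the last point of an $r$-path can have $\omega>r$. The numbers of jumps of the two components thus differ by at most $2\bar k+1$, that is, $|J-2(j'-j)|\leq2\bar k+1$. Now \eqref{eqref} implies \eqref{eqrate} with $\sigma=T$ and a larger $N$. Since the radius of a Lyapunov function may be decreased, Lemma~\ref{lemsuff} completes the proof.
\end{proof}

In particular, \eqref{eqref} holds if $\lambda_d+\lambda_c\tau<0$ and $\varphi$ alone has minimal (for $\lambda_d\geq0$) or maximal (for $\lambda_d\leq0$) average inter-jump time $2\tau$, in the sense of \cite[Definition~3]{BHSW}.

For incremental stability, both components of the extended system are free, and the sub-level sets of $d$ are unbounded. We replace Assumption~\ref{assd} by a hybrid counterpart of the backward completability condition of \cite{TP}.

\begin{thm}\label{thminc}
Let Assumption~\ref{assdata} hold, let $d\geq0$ be continuous and let $G$ be proper. Suppose that $\|f\|\leq m(t)(1+\|x\|)$ for all $t$, $x$ and $f\in F(t,x)$, with $m$ locally integrable. Then Theorem~\ref{thmmain}, without its last sentence, and case 2) of Theorem~\ref{thmuas} hold without Assumption~\ref{assd}.

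Moreover, the following statements on the extended system, with state $q=(x,y)$, are equivalent.
\begin{itemize}
\item[1)] There is a $\beta\in\mathcal{KL}$ such that $d(q')\leq\beta(d(q),T+J)$ for every solution from $q$ to $q'$, with any initial time, duration $T$ and $J$ jumps.
\item[2)] There are a smooth function $V(t,q)$ and $\alpha_1,\alpha_2\in\mathcal K_\infty$ with $\alpha_1(d(q))\leq V(t,q)\leq\alpha_2(d(q))$, such that $\dot V\leq-V$ on $C^2$ and $V(t,q^+)\leq e^{-1}V(t,q)$ for all jumps.
\end{itemize}
\end{thm}
\begin{proof}
Fix $J$ and $\bar t$. By Gronwall's inequality, local boundedness and properness of $G$, the paths with $J$ jumps and $t'\leq\bar t$ that start in a given bounded set, or end in one, are uniformly bounded. The proof of Lemma~\ref{lemreach} then shows that $P_J(B)$ is compact for compact $B$. It follows that $P_J(B)$ is closed for closed $B$, since paths with convergent last points start in a compact subset of $B$. The argument of Step~1 now shows that $R_\ell$ is closed.

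In Step~2, write $R_\ell$ as the union of the compact flow-invariant sets
\[
R^k=P_0(\{z\in R_\ell\mid k\leq\|y\|\leq k+1\}),\qquad k\in\N.
\]
Each bounded set meets only finitely many of them. For each $j$, Lemma~\ref{lemsep} gives a function $W^k$ that vanishes near the slice of $R^k$ and equals $1$ both on the slice of $K_\ell$ and at distance at least $1$ from the slice of $R^k$. The product $W_\ell=\prod_kW^k$ is locally finite and has all properties required in Step~2. Steps~3 and~4 and the proof of Theorem~\ref{thmuas} make no further use of Assumption~\ref{assd}.

Finally, the extended system is a system of the form \eqref{eqhs} in $\R^{2n}$ that satisfies the present hypotheses, and our proofs use $\varphi$ only through $E$ and $\omega$. They thus apply to this system with $E=[0,\infty)\times\{0\}$, $\omega(t,0,q)=d(q)$ and $r=\infty$.
\end{proof}

\section{Examples}\label{secex}
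The first example is an exponentially stable trajectory that no function $\tilde V(x,y)$ as in \cite[Theorem~2]{BHSW} can certify. The second shows that Assumption~\ref{assd} in Theorem~\ref{thmuas}, and properness of $G$ in Theorem~\ref{thminc}, cannot simply be dropped.

\subsection*{Reset oscillator with intermittent feedback}
Let $C=[0,1]$, $D=\{1\}$, $G(1)=0$ and
\[
F(t,x)=1-c(t)\sin(2\pi(x-t)),
\]
where $c(t)=1/2$ on the intervals $[2k,2k+1)$, $k\in\N$, and $c(t)=0$ otherwise. The standing assumptions of \cite{BHSW} hold with $\bar k=1$. Take $d=d_\cA$ and $\varphi(t,j)=t-j$ for $t\in[j,j+1]$.

Let $\xi\in[-\frac12,\frac12)$ be congruent to $y-t$ modulo $1$. The set $\cA$ consists of the diagonal of $C^2$ and the points $(0,1)$ and $(1,0)$, so $\omega\leq|\xi|\leq\sqrt2\,\omega$ for $y\in C$. Jumps leave $\xi$ unchanged. For $|\xi|\leq1/4$, we have $\dot\xi=-c(t)\sin(2\pi\xi)$ and $\xi\sin(2\pi\xi)\geq4\xi^2$. Hence
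\[
V(t,j,y)=\xi^2\exp\int_0^t(8c(s)-2)\,ds
\]
is a Lyapunov function with radius $1/6$, bounds $(s^2,2e^2s^2)$ and rates $(-2,0)$. By Theorem~\ref{thmuas}, $\varphi$ is exponentially stable.

Suppose that $\tilde V(x,y)$ satisfies the inequalities of \cite[Theorem~2]{BHSW} with rates $(\lambda_c,\lambda_d)$. For $t\in[1,2)$, the feedback is off and $\varphi$ sweeps $[0,1)$. So $\partial_x\tilde V+\partial_y\tilde V\leq\lambda_c\tilde V$ at all $(x,y)\in[0,1)\times C$ with $d(x,y)$ small. For small $s>0$, consider the loop
\[
(0,s)\to(1-s,1)\to(1-s,0)\to(1,s)\to(0,s).
\]
It consists of two jumps and of two segments with velocity $(1,1)$ and total duration $1$, and $d\leq s$ along it. We obtain $0<\tilde V(0,s)\leq e^{\lambda_c+2\lambda_d}\tilde V(0,s)$, and thus $\lambda_c+2\lambda_d\geq0$.

Each case of that theorem, however, implies $\lambda_c+2\lambda_d<0$. Case 1) requires $\lambda_c<0$ and $\lambda_d\leq0$. The other two require $\lambda_d+\lambda_c\tau<0$, and we use that $\varphi$ jumps once per unit of time. In case 2), we have $2\tau\leq1$ and $\lambda_c\leq0$, so $\lambda_c+2\lambda_d\leq2(\lambda_d+\lambda_c\tau)$. In case 3), we have $2\tau\geq1$ and $\lambda_d\leq0$, so $\lambda_c+2\lambda_d\leq(\lambda_d+\lambda_c\tau)/\tau$. Hence no such $\tilde V$ exists.

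\subsection*{Stable system without a Lyapunov function}
Let $(q_k)_{k\in\N}$ enumerate $\mathbb Q\setminus\mathbb Z$, and take
\[
C=\R^2,\quad F(t,x)=(-x_1,0),\quad D=\R\times\N,\quad G(x_1,k)=(2x_1,q_k).
\]
Let $d(x,y)=|x_1-y_1|$ and $\varphi\equiv(0,\frac12)$. Assumption~\ref{assdata} and \eqref{eqchain} hold, and we are in the semicontinuous case. On the other hand, Assumption~\ref{assd} fails and $G$ is not proper. Every path has at most one jump, so $\omega(z')\leq2e^{1-T-J}\omega(z)$. Thus $\varphi$ is globally exponentially stable in hybrid time.

Suppose that a continuous function $V$ satisfies \eqref{eqbnd} and \eqref{eqjump} with $\lambda_d\leq0$, and put $M(s)=\sup_{w\in\R}V(0,0,(s,w))$. Since the $q_k$ are dense, we have, for $0<s<r$,
\[
M(2s)=\sup_kV(0,0,(2s,q_k))\leq\sup_kV(0,0,(s,k))\leq M(s).
\]
Then $\alpha_1(s)\leq M(s)\leq M(2^{-i}s)\leq\alpha_2(2^{-i}s)$ for all $i\in\N$, which is impossible.

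\section{Conclusion}\label{secconcl}
We have shown that uniform asymptotic stability of a hybrid trajectory is equivalent to the existence of a Lyapunov function that depends on the hybrid time of the reference. The same functions determine the achievable rates and overshoot up to an arbitrarily small loss. The first example shows that the dependence on time cannot be avoided, even for a periodic scalar system. In addition, inter-jump time conditions were reduced to conditions on the reference, and the equivalence was extended to incremental stability.

Necessity has been established for the uniform notions of Definition~\ref{dfnuas}, and not for stability from a single initial time. Furthermore, the construction uses reachable sets, so it proves existence and does not by itself provide a numerical method.

\appendix
\section{Proofs}\label{app}
Lemmas~\ref{lemreach} and~\ref{lemsep} both rest on a closure property of approximate solutions, which is a variant of the classical convergence theorem for differential inclusions.

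Let $\Gamma\subset[0,\infty)\times C$ be compact. Choose a locally integrable function $m\geq1$ on $\R$ that bounds $F$ at all points within distance $3$ of $\Gamma$. For $\rho\in(0,1]$, put
\[
F_\rho(t,y)=\begin{cases}\co F(t,y+\rho\B),&\dist((t,y),\Gamma)\leq\rho,\\ \emptyset,&\text{otherwise,}\end{cases}
\]
and
\[
L_\rho(t,y,v)=\min\{\|v\|+m(t),\ \dist(v,F_\rho(t,y))\}.
\]
In the semicontinuous case, we take $m$ constant and replace $F(t,y+\rho\B)$ by $F([t-\rho,t+\rho],y+\rho\B)$. In both cases,
\begin{equation}\label{eqL}
\|v\|-m(t)\leq L_\rho(t,y,v)\leq\|v\|+m(t).
\end{equation}

A \emph{curve} from $(s,y)$ to $(s',y')$, with $s\leq s'$, is a finite concatenation of absolutely continuous pieces $t\mapsto\gamma(t)$, traversed forward in time, and of instantaneous displacements in $\R^n$. Its \emph{$\rho$-cost} is the total length of the displacements plus the upper integral of $L_\rho(t,\gamma(t),\dot\gamma(t))$, that is, the infimum of the integrals of its integrable majorants. The cost is additive under concatenation. It vanishes for single points and for arcs in $\Gamma$.

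\begin{lem}\label{lemlimit}
Let $\rho_k\to0$, and let $\gamma_k$ be curves from $p_k$ to $p_k'$ whose $\rho_k$-costs tend to zero. If $p_k\to p$ and $p_k'\to p'$, then $p=p'$ or there is an arc in $\Gamma$ from $p$ to $p'$.
\end{lem}
\begin{proof}
Write $p=(s,y)$ and $p'=(s',y')$. Choose integrable majorants $e_k$ of $L_{\rho_k}(t,\gamma_k,\dot\gamma_k)$ with $\int e_k\to0$. Extend $e_k$ and $\dot\gamma_k$ by zero to a common compact interval. After passing to a subsequence, $\sum_k\int e_k<\infty$. Then $e_k\to0$ almost everywhere, and \eqref{eqL} gives the integrable bound $\|\dot\gamma_k\|\leq m+\sum_ie_i$. By the Dunford--Pettis theorem, we may assume that $\dot\gamma_k$ converges weakly in $L^1$ to some $v$.

Put $\gamma(t)=y+\int_s^tv$. As the total displacement tends to zero, $\gamma_k(t)\to\gamma(t)$ on $(s,s')$, and $\gamma(s')=y'$. If $s=s'$, then $p=p'$. Otherwise, for almost every $t\in(s,s')$ and all large $k$, we have $e_k(t)<1\leq m(t)$, and so
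\[
\dist\big(\dot\gamma_k(t),F_{\rho_k}(t,\gamma_k(t))\big)\leq e_k(t).
\]
In particular, these sets are nonempty, which gives $(t,\gamma(t))\in\Gamma$. By continuity, this inclusion holds on all of $[s,s']$.

For almost every $t$ and every $\delta>0$, the distance from $\dot\gamma_k(t)$ to the closed convex set $\co F(t,\gamma(t)+\delta\B)$ tends to zero. By Mazur's lemma, suitable convex combinations of the tails of $(\dot\gamma_k)$ converge to $v$ almost everywhere. Hence $v(t)\in\bar F(t,\gamma(t))$ almost everywhere. In the semicontinuous case, we argue with the sets $\co F([t-\delta,t+\delta],\gamma(t)+\delta\B)$. Their intersection is again $\bar F(t,\gamma(t))$, because $F\subset\bar F$ and $\bar F$ is upper semicontinuous with compact convex values.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemreach}]
By \eqref{eqest} and Assumption~\ref{assd}, the $r$-paths without jumps that start in $B$ and have $t'\leq\bar t$ lie in a compact set $Q\subset X\cap\{t\leq\bar t\}$. Lemma~\ref{lemlimit}, applied to each of the finitely many slices of $\cC_r\cap Q$, shows that $P_0(B)$ is closed, and hence compact. The map $\cG_r$ sends compact sets to compact sets, and $P_{J+1}(B)=P_0(\cG_r(P_J(B)))$. This proves 1) by induction.

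In 2), the number of jumps of the reference is bounded, since $j$ is bounded on $Q$. Suppose that the number of jumps of $y$ is not. Then there is a sequence of paths in $Q$ with $\bar k+1$ successive jumps of $y$ in time intervals whose lengths tend to zero. Let $y_0,\ldots,y_{\bar k}\in D$ be the states just before these jumps. As $\bar F$ has an integrable bound on $Q$, we have $\dist(y_{i+1},G(y_i))\to0$ along the sequence. The limits along a subsequence satisfy $y_i\in D$ and $y_{i+1}\in G(y_i)$. Thus $y_{\bar k}\in G^{\bar k}(D)\cap D$, contrary to \eqref{eqchain}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemsep}]
If $R=\emptyset$, take $W=1$. Otherwise, choose $\eta\in(0,1]$ such that $\dist(p,R)\geq\eta$ for all $p\in K$. Our function will equal $1$ wherever $\dist(\cdot,R)\geq\eta$, so the flow inequality is trivial where $\dist(\cdot,R)>2\eta$. We may therefore remove these points from $\Gamma$ and assume that $\Gamma$ is compact.

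\emph{Step 1: a cost function.}
For $p'\in\R^{1+n}$, let $w_\rho(p')$ be the infimum of $\dist(p,R)$ plus the $\rho$-cost of $\gamma$, taken over all $p\in\R^{1+n}$ and all curves $\gamma$ from $p$ to $p'$. Then $0\leq w_\rho\leq\dist(\cdot,R)$, and $w_\rho$ increases along any curve by at most the cost of that curve. We claim that
\begin{equation}\label{eqw}
|w_\rho(t',y')-w_\rho(t,y)|\leq\|y'-y\|+\int_t^{t'}m,\qquad t\leq t'.
\end{equation}
A single displacement shows that $w_\rho$ is $1$-Lipschitz in $y$. A constant piece and \eqref{eqL} show that $w_\rho(t',y)\leq w_\rho(t,y)+\int_t^{t'}m$. For the reverse inequality, take a curve from $p=(s,x)$ to $(t',y)$ with cost $c$. If $s\leq t$, replace its part after time $t$ by one displacement to $y$. By \eqref{eqL}, this raises the cost by at most $\int_t^{t'}m$. If $s>t$, then \eqref{eqL} and $m\geq1$ give
\[
w_\rho(t,y)\leq\dist(p,R)+(s-t)+\|x-y\|\leq\dist(p,R)+c+\int_t^{t'}m.
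\]
Taking the infimum over all curves proves \eqref{eqw}.

\emph{Step 2: a lower bound.}
There is a $\rho\in(0,\eta]$ such that $w_\rho\geq\rho$ wherever $\dist(\cdot,R)\geq\eta/2$. If not, there are $\rho_k\to0$ and curves, with $\rho_k$-costs tending to zero, whose first points approach $R$ and whose last points have distance at least $\eta/2$ from $R$. Stop each curve at its first point with this property. For large $k$, all displacements are shorter than $\eta/2$, so this point is within distance $\eta$ of $R$. Along a subsequence, both end points converge. Lemma~\ref{lemlimit} then gives an arc in $\Gamma$ that starts in $R$ and ends outside $R$, which is excluded. We fix such a $\rho$.

\emph{Step 3: smoothing.}
Let $\kappa$ be a $C^\infty$ probability density supported in $\frac\rho4\B$, and put
\[
u(t,y)=\int w_\rho(t,y-\xi)\kappa(\xi)\,d\xi.
\]
By \eqref{eqw}, $u$ is smooth and $u\leq\rho/4$ on $R$. By Step~2, $u\geq\rho$ wherever $\dist(\cdot,R)\geq\eta$. Let $W=\chi(u)$, where $\chi$ is a nondecreasing $C^\infty$ function that equals $0$ on $(-\infty,\rho/2]$ and $1$ on $[\rho,\infty)$. It remains to show that $\dot u\leq0$ on $\Gamma$.

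\emph{Step 4: the flow inequality.}
For open balls $O,O'$ with rational centres and radii, let $A_{O,O'}=\{t\mid F(t,O)\cap O'\neq\emptyset\}$. Every $t$ outside a null set has the following properties: it is a Lebesgue point of $m$, it is a density point of each $A_{O,O'}$ that contains it, and $\partial_tu(t,\cdot)$ exists and is continuous.

Fix such a $t$, a point $y$ with $\dist((t,y),\Gamma)\leq\rho/4$, a vector $f\in F(t,y)$ and a number $\delta>0$. Choose rational balls with $y\in O\subset y+\frac\rho4\B$ and $f\in O'\subset f+\delta\B$. Then $t\in A:=A_{O,O'}$. For $\|\xi\|\leq\rho/4$ and $0<h(1+\|f\|)\leq\rho/4$, consider the segment
\[
\gamma(s)=y-\xi+(s-t)f,\qquad s\in[t,t+h].
\]
Its graph is within distance $\rho/2$ of $(t,y)$, and hence within distance $\rho$ of $\Gamma$. Also, $O\subset\gamma(s)+\rho\B$. So $L_\rho(s,\gamma(s),f)\leq\delta$ for $s\in A$, and the cost of the segment is at most
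\[
\delta h+(\|f\|+m(t))\,\big|[t,t+h]\setminus A\big|+\int_t^{t+h}|m(s)-m(t)|\,ds=\delta h+o(h).
\]
This bound does not depend on $\xi$. Averaging over $\xi$ gives $u(t+h,y+hf)-u(t,y)\leq\delta h+o(h)$. Since $\delta$ is arbitrary, $\dot u((t,y);f)\leq0$.

Now let $(t,y)\in\Gamma$. The inequality just proved holds at all $\tilde y$ near $y$, for all $f\in F(t,\tilde y)$. Its left-hand side is affine in $f$, with coefficients that are continuous in $\tilde y$, and $\|f\|\leq m(t)$. It therefore holds at $y$ for all $f\in\bar F(t,y)$.

In the semicontinuous case, $w_\rho$ is $2m$-Lipschitz in $(t,y)$. In Step~3, we then convolve in both variables with a kernel supported in a ball of radius $\rho/(8m)$. The resulting $u$ is $C^\infty$ and obeys the same two bounds. The segments of Step~4, now translated in both $t$ and $y$, have zero cost, since $f$ belongs to $F_\rho$ at each of their points. The flow inequality follows as before.
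\end{proof}
\end{document}
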